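\documentclass[a4paper]{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\Cone}{\mathsf{C}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\src}{\mathsf{sc}}
\newcommand{\snk}{\mathsf{sk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathbf{a}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ptop}{\mathrel{\top}}
\DeclareMathOperator{\cone}{cone}

\title{Signed tree associahedra via uncrossing}
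\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signed tree associahedra were introduced by V.~Pilaud. They include C.~Hohlweg and C.~Lange's realizations of the associahedron, and realize the graph associahedra of all trees. We give a short and self-contained proof of his theorem describing their vertices, their facets and their normal fan.

The proof starts from the inequalities. If two signed building blocks are incompatible, then their union and their intersection are again signed building blocks, and are compatible with every block compatible with both. This identifies the faces of the polytope with the signed nested sets, without flips, without a prior construction of the fan, and without a polytopality criterion.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{associahedron} is the simple polytope whose faces encode the dissections of a convex polygon. S.~Shnider and S.~Sternberg~\cite{SS93} and J.-L.~Loday~\cite{Lod04} realized it by keeping only some of the inequalities of the permutahedron, and C.~Hohlweg and C.~Lange~\cite{HL07} found one such realization for each sequence of signs. The \emph{graph associahedra} of M.~Carr and S.~Devadoss~\cite{CD06}, also constructed by A.~Postnikov~\cite{Pos09}, extend the associahedron in another way: their faces encode collections of connected subgraphs of a graph, and paths give back the classical case.

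V.~Pilaud~\cite{Pil13} merged these two families into the \emph{signed tree associahedra}, indexed by trees with a sign on each vertex. His main theorem, recalled as Theorem~\ref{thm:main} below, gives their vertices and inequalities, and shows that their normal fan is the spine fan and that they realize the signed nested complex. His proof matches spines with nested sets by induction, defines flips, and constructs the fan from flips and cuts of blossoming spines. It then locates the candidate vertices by a signed double counting of paths, computes their variation along a flip, and applies a criterion of C.~Hohlweg, C.~Lange and H.~Thomas~\cite[Theorem~4.1]{HLT11}.

We know of no other proof for arbitrary signed trees, but there are several for special cases. For signed paths, C.~Lange and V.~Pilaud~\cite{LP18} check all inequalities by counting paths, and conclude using the known existence of the associahedron. For unsigned trees, and more generally for building sets closed under intersection, V.~Pilaud~\cite{Pil17} gives one proof by the criterion of~\cite{HLT11} and another by Minkowski sums. The permutreehedra of V.~Pilaud and V.~Pons~\cite{PP18}, which also cover signed paths, were revisited through wall-crossing inequalities by D.~Albertin, V.~Pilaud and J.~Ritter~\cite{APR21}. All these arguments start from a fan or a sphere that is already available.

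In this paper, we begin with the polyhedron defined by the inequalities. We observe that a signed building block is a connected set of one auxiliary graph whose complement is connected in a second one. From this description, it takes a few lines to see that incompatible blocks can be \emph{uncrossed}, that is, replaced by their union and their intersection (Section~\ref{sec:nested}). One strict inequality then shows both that the blocks tight at a point of the polyhedron form a nested set, and that a point tight on a maximal nested set lies in the polyhedron (Proposition~\ref{prop:tight}). These two facts determine all faces. Spines serve to translate the result (Sections~\ref{sec:spines} and~\ref{sec:fan}), and each vertex coordinate is obtained by a subtraction (Section~\ref{sec:asso}). That the cones of the spines form a complete fan is a consequence of the proof. We use only the basic theory of polytopes~\cite{Zie95}.

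The objects and the main theorem, as well as the statement of Proposition~\ref{prop:spines}, are due to~\cite{Pil13}. The methods are classical in combinatorial optimization. Uncrossing and the representation of a cross-free family by a directed tree go back to J.~Edmonds and R.~Giles~\cite{EG77}, and induction on the number of crossed members of a maximal family is a standard device, see for instance~\cite{HLST88, Jai01}. For nestohedra, the nestedness of tight inequalities is used in~\cite{DP11}, and the role of closure under intersection is brought out in~\cite{Pil17}. Our contribution is to show that signed compatibility, which is stronger than being cross-free, fits this method.

\section{Signed nested complex}
\label{sec:nested}

\subsection{Signed building blocks and signed nested sets}

Let $\T$ be a tree whose vertex set $\V = \V^- \sqcup \V^+$ has $\nu \ge 1$ elements, each either negative or positive. For $U \subseteq \V$, write $U^\pm := U \cap \V^\pm$. A vertex is \emph{between} $p$ and $q$ if it is an interior vertex of the path from $p$ to $q$ in $\T$.

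\begin{definition}
A set $X \subseteq \V$ is \emph{negative convex} if it contains all negative vertices between any two of its elements. \emph{Positive convex} sets are defined likewise. A \emph{signed building block}, or \emph{block} for short, is a negative convex set with positive convex complement. It is \emph{relevant} unless it is $\varnothing$ or $\V$.
\end{definition}

\begin{definition}
\label{def:compatible}
Two blocks $B$ and $C$ are \emph{compatible} in each of the following cases:
\begin{enumerate}[(i)]
\item $B \subseteq C$ or $B \supseteq C$;
\item $B \cap C = \varnothing$ and $B \cup C$ is not a block;
\item $B \cup C = \V$ and $B \cap C$ is not a block.
\end{enumerate}
A \emph{signed nested set} is a set of pairwise compatible relevant blocks. These sets are the faces of the \emph{signed nested complex} $\mathcal{N}(\T)$.
\end{definition}

This complex also has a description by signed tubes in~\cite{Pil13}. We do not need it, but we check in Remark~\ref{rem:tubes} that the two descriptions agree. Note that reversing all signs and complementing all blocks preserves these definitions, while exchanging unions with intersections. We call this symmetry \emph{duality}.

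\subsection{Two auxiliary graphs}

Let $\G^-$ be the graph on $\V$ in which two vertices are adjacent when no negative vertex is between them. Define $\G^+$ in the same way with positive vertices. We count the empty set as connected.

\begin{lemma}
\label{lem:connected}
A set $X \subseteq \V$ is negative convex if and only if it is connected in $\G^-$. Dually, it is positive convex if and only if it is connected in $\G^+$.
\end{lemma}

\begin{proof}
Two vertices $p, q$ and the negative vertices between them form a path of $\G^-$, so negative convex sets are connected. Conversely, let $X$ be connected in $\G^-$ and $w \in \V^- \ssm X$. No edge of $\G^-$ joins two components of $\T \ssm \{w\}$. Thus $X$ lies in one of them, and $w$ is not between two elements of $X$.
\end{proof}

For $X, Y \subseteq \V$, write $X \perp Y$ if $X$ and $Y$ are disjoint and no edge of $\G^-$ joins them. Dually, write $X \ptop Y$ if their complements are disjoint and no edge of $\G^+$ joins these complements.

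\begin{lemma}
\label{lem:compatible}
Two blocks $B$ and $C$ are compatible if and only if $B \subseteq C$, $B \supseteq C$, $B \perp C$ or $B \ptop C$. If they are incompatible, then $B \cup C$ and $B \cap C$ are blocks.
\end{lemma}

\begin{proof}
We can assume that $B$ and $C$ are relevant, as they are comparable otherwise. The complement of $B \cup C$ is an intersection of positive convex sets, hence is positive convex. By Lemma~\ref{lem:connected}, $B \cup C$ therefore fails to be a block exactly when it is disconnected in $\G^-$, that is, when $B \perp C$. Dually, $B \cap C$ fails to be a block exactly when $B \ptop C$. Both claims follow.
\end{proof}

\begin{example}[Signed path]
Let $\T$ be the path $1 - 2 - 3 - 4$ with $\V^+ = \{3\}$. Then $\G^-$ is $\T$ with the extra edge $24$, and $\G^+$ is $\T$ with the extra edge $13$. The relevant blocks are $1$, $2$, $4$, $12$, $24$, $34$, $123$, $124$ and $234$, one for each diagonal of a hexagon.
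\end{example}

\subsection{Uncrossing}

The next lemma is the key to the proof.

\begin{lemma}
\label{lem:uncrossing}
Let $B$ and $C$ be incompatible blocks. Any block $D$ compatible with both $B$ and $C$ is compatible with $B \cup C$ and with $B \cap C$.
\end{lemma}

\begin{proof}
By duality, it suffices to treat $B \cup C$. The relations $D \subseteq X$ and $D \ptop X$ persist when $X$ grows, so we are done if one of them holds for $X = B$ or $X = C$. Otherwise, each $X \in \{B, C\}$ satisfies $X \subseteq D$ or $X \perp D$. If $B$ satisfied one of these relations and $C$ the other, we would get $B \perp C$, which is excluded. Hence $B \cup C \subseteq D$ or $B \cup C \perp D$.
\end{proof}

\section{Signed spines}
\label{sec:spines}

\subsection{Labeled trees and signed spines}

A \emph{labeled tree} is a directed tree whose nodes carry pairwise disjoint, possibly empty, sets with union $\V$. We refer to a node by its label. Deleting an arc $r$ splits $\V$ into the \emph{source set} $\src(r)$, on the side of the tail of $r$, and the \emph{sink set} $\snk(r)$, on the side of its head.

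\begin{definition}
\label{def:spine}
A \emph{signed spine} on $\T$ is a labeled tree $\Sp$ with non-empty labels such that, at every node $U$,
\begin{enumerate}[(i)]
\item the source sets of the arcs entering $U$ lie in pairwise distinct components of $\T \ssm U^-$;
\item the sink sets of the arcs leaving $U$ lie in pairwise distinct components of $\T \ssm U^+$.
\end{enumerate}
It is \emph{maximal} if all its labels are singletons. We set $\N(\Sp) := \{\src(r) \mid r \text{ arc of } \Sp\}$.
\end{definition}

Duality extends to spines by reversing all arcs, and exchanges (i) with (ii).

\subsection{Signed spines and signed nested sets}

\begin{proposition}
\label{prop:spines}
The map $\Sp \mapsto \N(\Sp)$ is a bijection from the signed spines on $\T$ to the signed nested sets of $\T$.
\end{proposition}

\begin{proof}
\emph{Source sets are blocks.} Let $r$ be an arc of a spine $\Sp$, and let $w \in \V^- \ssm \src(r)$. Walk in $\Sp$ from the tail of $r$ towards the node containing $w$, for as long as the arcs are traversed forwards. Let $r'$ be the last arc traversed and $U$ its head. Then $\src(r) \subseteq \src(r') \subseteq K$ for a component $K$ of $\T \ssm U^-$. The vertex $w$ lies in $U^-$ or in the source set of another arc entering $U$, so $w \notin K$. Thus $w$ is not between two elements of $\src(r)$, and $\src(r)$ is negative convex. Dually, $\snk(r)$ is positive convex. Both sets are non-empty, so $\src(r)$ is a relevant block.

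\smallskip
\emph{They are pairwise compatible.} Consider the path of $\Sp$ whose end arcs are two given arcs $r \ne r'$. If $r$ and $r'$ point the same way along it, their source sets are comparable. If they point towards each other, two arcs of the path enter a common node $U$. Their source sets contain $\src(r)$ and $\src(r')$ respectively, and lie in distinct components of $\T \ssm U^-$, so $\src(r) \perp \src(r')$. Dually, $\src(r) \ptop \src(r')$ if $r$ and $r'$ point away from each other.

\smallskip
\emph{A nested set $\N$ comes from a labeled tree.} This is the construction of~\cite{EG77}. Fix $\rho \in \V$, and for $B \in \N$ let $\hat B$ be whichever of $B$ and $\V \ssm B$ avoids $\rho$. Any two members of $\N$ are comparable, are disjoint, or cover $\V$, and they are never complementary by Definition~\ref{def:compatible}. Hence the sets $\hat B$ are distinct, and any two are comparable or disjoint. Together with $\V$, they form a rooted tree under inclusion. Label each node by those of its elements that lie in none of its children. Direct the edge from $\hat B$ to its parent towards the parent if $\hat B = B$, and away from it otherwise. In the resulting labeled tree $\Sp$, the map $\src$ is a bijection from the arcs to $\N$.

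A labeled tree with non-empty labels is recovered from its source sets by this construction, as one sees by rooting it at the node containing $\rho$. So $\Sp \mapsto \N(\Sp)$ is injective.

\smallskip
\emph{This labeled tree is a spine.} Let $B_1, \dots, B_k$ be the source sets of the arcs entering a node $U$. They are non-empty, disjoint, compatible and not complementary, so $B_i \perp B_j$ for $i \ne j$. Each $B_i$ is negative convex and avoids $U$, so it lies in one component of $\T \ssm U^-$. The set $U \cup B_1 \cup \dots \cup B_k$ is negative convex too, being the intersection of the source sets of the arcs leaving $U$ (or $\V$ if there is none). Therefore, if $p \in B_i$ and $q \in B_j$ lie in the same component of $\T \ssm U^-$, all negative vertices between them lie in $B_1 \cup \dots \cup B_k$. This gives a path of $\G^-$ from $p$ to $q$ inside this union, and forces $i = j$. Condition~(i) of Definition~\ref{def:spine} follows, and Condition~(ii) is dual.

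Finally, these conditions allow at most one entering and one leaving arc at a node with empty label. Such a node would thus give a source set equal to $\varnothing$ or $\V$, or two arcs with the same source set. Both are impossible.
\end{proof}

Contracting an arc $r$ of $\Sp$ removes $\src(r)$ from $\N(\Sp)$ and keeps the other source sets, so the bijection turns the contraction order into inclusion.

\section{Spine fan}
\label{sec:fan}

For a spine $\Sp$, let $\Cone(\Sp)$ be the cone of the vectors $c \in \R^\V$ which are constant on each node of $\Sp$ and weakly increase along each arc. The \emph{spine fan} $\mathcal{F}(\T)$ is the collection of all these cones; we do not assume that it is a fan. Let $\one_X$ be the characteristic vector of $X \subseteq \V$. All cones $\Cone(\Sp)$ contain the line $\R\one_\V$, which is removed in~\cite{Pil13} by cutting with a hyperplane orthogonal to it.

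\begin{lemma}
\label{lem:cone}
For any spine $\Sp$, the vectors $\one_B$ for $B \in \N(\Sp) \cup \{\V\}$ are linearly independent, and
\[
\Cone(\Sp) = \R\one_\V + \cone\{-\one_B \mid B \in \N(\Sp)\}.
\]
\end{lemma}

\begin{proof}
If $c = \lambda \one_\V - \sum_r \lambda_r \one_{\src(r)}$, then $c$ is constant on each node and increases by exactly $\lambda_r$ along the arc $r$. So $c$ determines the coefficients, and $c \in \Cone(\Sp)$ if and only if all $\lambda_r$ are non-negative. Since $\Sp$ has one more node than arcs, every vector constant on each node has this form.
\end{proof}

\section{Signed tree associahedron}
\label{sec:asso}

\subsection{Vertex and facet descriptions}

For $x \in \R^\V$ and $X \subseteq \V$, set
\[
x(X) := \sum_{v \in X} x_v, \qquad f(X) := \binom{|X|+1}{2}, \qquad \HH := \{x \in \R^\V \mid x(\V) = f(\V)\}.
\]

In a maximal spine $\Sp$, a negative node $v$ has at most one leaving arc and a positive node $v$ has at most one entering arc, by Definition~\ref{def:spine}. Call this arc $r_v$ when it exists. Let $\pi_v$ be the number of undirected paths of $\Sp$ that contain $v$ and do not use $r_v$, the one-node path included. Define $\pt(\Sp) \in \R^\V$ by
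\[
\pt(\Sp)_v := \begin{cases} \pi_v & \text{if } v \in \V^-, \\ \nu + 1 - \pi_v & \text{if } v \in \V^+. \end{cases}
\]

\begin{example}[Signed path, continued]
The nested set $\{1, 4, 34\}$ corresponds to the spine $1 \to 2 \leftarrow 3 \leftarrow 4$, whose point is $(1, 6, 2, 1)$.
\end{example}

\begin{theorem}[\cite{Pil13}]
\label{thm:main}
For any signed tree $\T$, the following two sets are the same polytope $\Asso(\T)$:
\begin{enumerate}[(i)]
\item the convex hull of the points $\pt(\Sp)$, where $\Sp$ ranges over the maximal signed spines on $\T$;
\item the set of the points $x \in \HH$ with $x(B) \ge f(B)$ for every signed building block $B$ of $\T$.
\end{enumerate}
Its outer normal fan is $\mathcal{F}(\T)$, and the boundary complex of its polar is isomorphic to $\mathcal{N}(\T)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $P$ be the polyhedron in~(ii). It is bounded. Indeed, the two sides of an edge of $\T$ are blocks, so the sum of the coordinates on either side is bounded above and below on $P$. Each coordinate $x_v$ is $f(\V)$ minus such sums, one for each component of $\T \ssm \{v\}$.

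For $x \in \HH$, define the \emph{slack} $s_x(B) := x(B) - f(B)$, and call $B$ \emph{tight} at $x$ if $s_x(B) = 0$. The blocks $\varnothing$ and $\V$ are always tight. Since $f(B \cap C) + f(B \cup C) - f(B) - f(C) = |B \ssm C| \cdot |C \ssm B|$, we have
\begin{equation}
\label{eq:slack}
s_x(B) + s_x(C) > s_x(B \cap C) + s_x(B \cup C) \qquad \text{for all incompatible blocks } B, C,
\end{equation}
and the two sets on the right are blocks by Lemma~\ref{lem:compatible}.

\begin{proposition}
\label{prop:tight}
Let $x \in \HH$.
\begin{enumerate}[(a)]
\item If $x \in P$, then the relevant blocks tight at $x$ form a nested set.
\item If all blocks of an inclusion-maximal nested set $\N$ are tight at $x$, then $x \in P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For two incompatible tight blocks, the left side of~\eqref{eq:slack} would be zero and the right side non-negative.

(b) Suppose that some block $B$ has $s_x(B) < 0$, and choose it to be incompatible with as few members of $\N$ as possible. As $B$ is relevant and not in $\N$, maximality gives $C \in \N$ incompatible with $B$. By Lemma~\ref{lem:uncrossing}, every member of $\N$ compatible with $B$ is compatible with $B \cap C$ and $B \cup C$, and so is $C$ itself. These two blocks are thus incompatible with fewer members of $\N$ than $B$ is, and so have non-negative slack. Since $s_x(C) = 0$, Inequality~\eqref{eq:slack} gives $s_x(B) > 0$, a contradiction.
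\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Vertices.} Let $\N$ be an inclusion-maximal nested set. By Proposition~\ref{prop:spines} and Lemma~\ref{lem:cone}, the points of $\HH$ at which all blocks of $\N$ are tight form a non-empty affine space of dimension $\nu - 1 - |\N|$. By Proposition~\ref{prop:tight}\,(b), this space lies in the bounded set $P$. So it is a single point $x^\N$, which is a vertex of $P$, and $|\N| = \nu - 1$. By Proposition~\ref{prop:tight}\,(a) and maximality, no relevant block outside $\N$ is tight at $x^\N$.

Conversely, the relevant blocks tight at a vertex $x$ of $P$ all belong to some maximal nested set $\N$, by Proposition~\ref{prop:tight}\,(a). Their equations determine $x$ in $\HH$, so $x = x^\N$.

\smallskip
\emph{Faces and normal fan.} Near $x^\N$, the polytope $P$ is cut out in $\HH$ by the $\nu - 1$ independent inequalities indexed by $\N$. Hence $P$ is simple of dimension $\nu - 1$. Its faces through $x^\N$ correspond to the subsets $\M \subseteq \N$, where $\M$ is the set of relevant blocks tight on the whole face. Every non-empty face contains a vertex and every nested set lies in a maximal one, so we obtain an inclusion-reversing bijection between nested sets and non-empty faces. This identifies $\mathcal{N}(\T)$ with the boundary complex of the polar of $P$. The outer normal cone of the face of $\M$ is $\R\one_\V + \cone\{-\one_B \mid B \in \M\}$. By Proposition~\ref{prop:spines} and Lemma~\ref{lem:cone}, these are exactly the cones of $\mathcal{F}(\T)$.

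\smallskip
\emph{Coordinates.} The maximal nested sets are those with $\nu - 1$ elements, so they correspond to the spines with $\nu$ nodes, that is, to the maximal spines. Let $\Sp$ be such a spine and $x := x^{\N(\Sp)}$. It remains to see that $x = \pt(\Sp)$.

Let $v$ be negative, and let $B_1, \dots, B_k$ be the source sets of the arcs entering $v$. The set $X := \{v\} \cup B_1 \cup \dots \cup B_k$ is $\src(r_v)$, or $\V$ if $r_v$ does not exist. All these sets are tight at $x$, so
\[
x_v = f(X) - f(B_1) - \dots - f(B_k).
\]
A tree with node set $Y$ has $f(Y)$ paths. The right side thus counts the paths of $\Sp$ inside $X$ that contain $v$, and equals $\pi_v$.

For positive $v$, consider $\bar x := (\nu + 1)\one_\V - x$. The identity $f(\V) - f(B) + f(\V \ssm B) = (\nu+1)\,|\V \ssm B|$ shows that $\bar x(Y) = f(Y)$ whenever $Y$ is $\V$ or a sink set of $\Sp$. The same subtraction, with the sink sets of the arcs leaving $v$, gives $\bar x_v = \pi_v$.
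\end{proof}

\subsection{Further remarks}

Neither of the following remarks is used above.

\begin{remark}[Other right hand sides]
Apart from the computation of coordinates, the proof uses only that $f(\varnothing) = 0$ and that $f(B) + f(C) < f(B \cap C) + f(B \cup C)$ for incompatible blocks $B, C$. Any such function $f$, in particular any strictly supermodular one vanishing on $\varnothing$, therefore defines a polytope with normal fan $\mathcal{F}(\T)$. For signed paths and strictly supermodular functions, this is contained in~\cite[Theorem~1]{APR21}.
\end{remark}

\begin{remark}[Signed tubes]
\label{rem:tubes}
We verify the translation between blocks and tubes given in~\cite[Section~2]{Pil13}. View $\T$ as a topological space, and call \emph{open subtree} a component of $\T \ssm U$ for some $U \subseteq \V$. A \emph{signed tube} is a pair $(W^-, W^+)$ of open subtrees with $\partial W^- \subseteq \V^- \cap W^+$ and $\partial W^+ \subseteq \V^+ \cap W^-$. The union $W^- \cup W^+$ is open and closed, hence equal to $\T$. So the set $B := (\V^- \cap W^-) \cup (\V^+ \ssm W^+)$ satisfies $B \subseteq W^-$ and $\V \ssm B \subseteq W^+$. It follows that $B$ is a block, that $W^-$ is a component of $\T \ssm (\V^- \ssm B)$, and that $W^+$ is a component of $\T \ssm B^+$. The tubes called relevant in~\cite{Pil13} are those for which $B$ is relevant. Conversely, for a relevant block $B$, the components containing $B$ and $\V \ssm B$ respectively form a tube with block $B$. Relevant tubes and relevant blocks are thus in bijection.

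Two relevant tubes are compatible in~\cite{Pil13} if $W_1^- \subseteq W_2^-$ and $W_1^+ \supseteq W_2^+$, or if $W_1^- \cap W_2^- = \varnothing$, or if one of these conditions holds with the signs exchanged. (The covering conditions also stated there follow from $W_i^- \cup W_i^+ = \T$.) The first condition means $B_1 \subseteq B_2$, since the bijection is monotone in both directions. The second means $B_1 \perp B_2$. Indeed, if $B_1 \perp B_2$, then $B_1 \cup B_2$ is not negative convex, so a negative vertex outside $B_1 \cup B_2$ separates $B_1$ from $B_2$, and hence $W_1^-$ from $W_2^-$. Conversely, if the open sets $W_1^-$ and $W_2^-$ are disjoint, any path from $B_1$ to $B_2$ meets $\partial W_1^-$ at a negative vertex outside both, so $B_1 \perp B_2$. By duality and Lemma~\ref{lem:compatible}, the two notions of compatibility coincide.
\end{remark}

\end{document}
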